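# An elementary proof of the sharp oracle inequalities for block-resampling penalties under mixing conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lerasle's theorem that block-resampling penalties select an asymptotically optimal estimator of the marginal density of a $\beta$- or $\tau$-mixing sequence. The only concentration tool is Bernstein's inequality for real martingales, and no coupling is constructed. In the $\tau$-mixing case, the smallness condition on the mixing coefficients is removed.

The slope heuristic follows from the same estimate.

*AMS subject classifications.* Primary 62G07, 62G09; secondary 62M99.

*Key words and phrases.* Density estimation, model selection, block resampling, martingales, weak dependence.

## 1. Introduction

A penalized criterion selects a nearly optimal model when its penalty is close to the ideal one, which depends on the unknown law of the data. Resampling estimates this ideal penalty [Arlot (2009)], and leads to sharp oracle inequalities in density estimation with independent observations [Lerasle (2012)]. By resampling blocks of observations, Lerasle (2011a) extended these inequalities to $\tau$-mixing and $\beta$-mixing sequences (his Theorems 3.1 and 4.1).

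His proof rests on two concentration lemmas, established in a supplement [Lerasle (2011b)]. As described in the main paper, the supplement combines the couplings of Berbee (1979) and Dedecker and Prieur (2005), the Talagrand-type inequalities of Bousquet (2002) and Klein and Rio (2005), and covariance inequalities. Later work on independent data, such as Lerasle, Magalhães and Reynaud-Bouret (2016), uses the exponential inequality for degenerate $U$-statistics of Giné, Latała and Zinn (2000) and Houdré and Reynaud-Bouret (2003). That inequality itself relies on Talagrand's. We know of no other proof for mixing data.

In this paper we prove both theorems together, without these tools. Three observations make this possible.

- For independent blocks, the squared estimation error minus its mean is the terminal value of a real martingale. Its conditional variance is controlled by the martingale itself. We therefore stop it when it first becomes too large and apply a scalar inequality. This handles both tails.
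- All the deviations can be gathered in one function $\Delta$ of the blocks. The definitions of $\beta$ and $\tau$ compare the expectation of such a function directly with its value for independent blocks.
- For wavelets, the variance of the estimator is bounded below through a nonnegative kernel. Covariances then need only a crude bound, and they need not be small.

The statements, the estimator, the formula for the penalty and the decomposition of the criterion are due to Lerasle (2011a, 2012). The scalar inequality is a special case of Freedman (1975). Expanding a squared norm as a martingale is classical [Hall (1984); Pinelis (1994)], and so is stopping. The comparison with independent blocks goes back to Volkonskii and Rozanov (1959), Eberlein (1984) and Yu (1994) for $\beta$. For $\tau$, it is the dual form of the coupling of Dedecker and Prieur (2005). Interpolation between two covariance bounds is standard in weak dependence [Dedecker et al. (2007)]. Our contribution is the way these devices are combined, together with the wavelet bound. Apart from basic properties of scaling functions, everything we use is proved below.

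Section 2 sets out the framework and the assumptions. The theorems are stated in Section 3 for $\tau$-mixing sequences and in Section 4 for $\beta$-mixing sequences, and are proved in Section 5. The Appendix contains the wavelet bound.

## 2. Preliminaries

### 2.1. The density estimation framework

Let $(X_i)_{i\in\mathbb Z}$ be a strictly stationary real sequence whose marginal law $P$ has a density $s\in L^2(\mathbb R)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. The observations are $X_1,\dots,X_n$. Throughout, $p\ge2$ and $q$ are integers with

$$n=2pq,\qquad \tfrac12\sqrt n(\ln n)^2\le p\le\sqrt n(\ln n)^2. \tag{2.1}$$

For $0\le i<p$, the $i$th block is $A_i=(X_{2iq+1},\dots,X_{(2i+1)q})$. Put

$$L_qt(x_1,\dots,x_q)=\frac1q\sum_{j=1}^qt(x_j),\qquad P_At=\frac1p\sum_{i=0}^{p-1}L_qt(A_i),\qquad \nu_A=P_A-P.$$

The models $(S_m)_{m\in\mathcal M_n}$ are closed subspaces of $L^2(\mathbb R)$, possibly of infinite dimension, with

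$$b_m=\sup\{\|t\|_\infty: t\in S_m,\ \|t\|\le1\}<\infty.$$

Let $(\psi_\lambda)_{\lambda\in\Lambda_m}$ be an orthonormal basis of $S_m$ and let $s_m$ be the orthogonal projection of $s$ onto $S_m$. The projection estimator is $\hat s_{A,m}=\sum_\lambda(P_A\psi_\lambda)\psi_\lambda$. A penalty $\operatorname{pen}$ defines the estimator

$$\tilde s_A=\hat s_{A,\hat m},\qquad \hat m\in\arg\min_{m\in\mathcal M_n}\big\{\|\hat s_{A,m}\|^2-2P_A\hat s_{A,m}+\operatorname{pen}(m)\big\}. \tag{2.2}$$

### 2.2. Block-resampling penalties

Let $W_0,\dots,W_{p-1}$ be exchangeable, square integrable weights, independent of the data. Let $\overline W$ be their average, and suppose that $\tilde C_W=\operatorname{Var}(W_0-\overline W)^{-1}$ is finite. Set

$$P_A^Wt=\frac1p\sum_{i=0}^{p-1}W_iL_qt(A_i),\qquad \hat s^W_{A,m}=\sum_{\lambda\in\Lambda_m}(P_A^W\psi_\lambda)\psi_\lambda.$$

With $\mathbb E_W$ the expectation given the data, the block-resampling penalty is

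$$\operatorname{pen}_W(m,C)=2C\,\mathbb E_W\big[(P_A^W-\overline WP_A)(\hat s^W_{A,m})\big]. \tag{2.3}$$

### 2.3. Some measures of dependence

For a $\sigma$-field $\mathcal G$ and a random vector $Y$, let

$$\beta(\mathcal G,Y)=\mathbb E\sup_B|\mathbb P_{Y|\mathcal G}(B)-\mathbb P_Y(B)|,\qquad \tau(\mathcal G,Y)=\mathbb E\sup_{\operatorname{Lip}(f)\le1}|\mathbb P_{Y|\mathcal G}(f)-\mathbb P_Y(f)|.$$

Here $B$ ranges over Borel sets, Lipschitz constants refer to the $\ell^1$ distance, and $Y$ is integrable in the definition of $\tau$. With $\mathcal G_0=\sigma(X_i,i\le0)$, the mixing coefficients are

$$\beta_k=\beta\big(\mathcal G_0,(X_i)_{i\ge k}\big),\qquad \tau_k=\sup_{l\ge1}\ \sup_{k\le i_1<\dots<i_l}\frac1l\,\tau\big(\mathcal G_0,(X_{i_1},\dots,X_{i_l})\big).$$

The sequence is $\beta$-mixing [AR($\theta$)] if $\beta_k\le c(1+k)^{-(1+\theta)}$ for some $c$ and all $k$. The definition for $\tau$ is the same.

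### 2.4. Main assumptions

*Wavelet spaces.* Fix an $r$-regular orthonormal multiresolution analysis, $r\ge1$, with compactly supported scaling function $\phi$. In particular, $\phi$ is Lipschitz.

**[W]** The models are indexed by $J_m=1,\dots,\lfloor\log_2n\rfloor$. With $d_m=2^{J_m+1}$, the space $S_m$ has the orthonormal basis $\big(\sqrt{d_m}\,\phi(d_m\cdot-j)\big)_{j\in\mathbb Z}$.

These are the spaces generated by the wavelets up to level $J_m$ in Lerasle (2011a), written in another basis.

*General framework.* Define

$$D_{A,m}=q\sum_{\lambda\in\Lambda_m}\operatorname{Var}\big(L_q\psi_\lambda(A_0)\big),\qquad R_{A,m}=n\|s-s_m\|^2+2D_{A,m},$$

and let $R_n=\min_mR_{A,m}$ and $D_n^*=\max_mD_{A,m}$. The assumptions are those of Lerasle (2011a).

**(H1)** Every $t\in S_m+S_{m'}$ can be written $t_m+t_{m'}$, with $t_m\in S_m$, $t_{m'}\in S_{m'}$ and $\|t_m\|\vee\|t_{m'}\|\le\kappa_a\|t\|$.

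**(H2)** $\operatorname{Card}(\mathcal M_n)\le c_{\mathcal M}n^{\alpha_{\mathcal M}}$, where $\alpha_{\mathcal M}\ge0$.

**(H3)** $R_n\ge\kappa_R(\ln n)^8$, where $\kappa_R>0$.

**(H4)** $P\big(\sum_{\lambda\in\Lambda_m}\psi_\lambda^2\big)\ge c_Db_m^2$ for every $m$, where $c_D>0$.

The collection [W] is nested and has at most $n$ elements, so it satisfies (H1) and (H2). The next two assumptions concern only the slope heuristic.

**(H5)** $D_n^*/R_n\to\infty$.

**(H6)** $n\|s-s_{m^*}\|^2/D_n^*\to0$, where $D_{A,m^*}=D_n^*$.

For $\beta$-mixing data we also use the following condition. It is implied by Lerasle's condition S($\beta$), namely $\sum_{l\ge1}(l+1)\beta_l\le c_D/64$.

**S′($\beta$)** $\sum_{l\ge1}\beta_l\le c_D/8$.

We write $\varepsilon_n=(\ln n)^{-1/2}$. Constants may depend on $\|s\|$, on $\phi$ and on the constants in the assumptions. They never depend on $n$, $m$, $C$ or the weights.

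## 3. Results for $\tau$-mixing sequences

**Theorem 3.1.** *Suppose that the sequence is $\tau$-mixing* [AR($\theta$)] *with $\theta>5$, and that the collection is* [W] *and satisfies* (H3). *Let $C>\tilde C_W/2$, let $\gamma=2C/\tilde C_W-1$, and let $\tilde s_A$ be given by* (2.2) *with the penalty $\operatorname{pen}_W(m,C)$. There are constants $\kappa_1,\kappa_2$ such that*

$$K_n\,\mathbb E\|s-\tilde s_A\|^2\le\mathbb E\Big(\inf_{m\in\mathcal M_n}\|s-\hat s_{A,m}\|^2\Big)+\frac{\kappa_2}n,$$

*where*

$$K_n=\frac{(1\wedge\gamma)-\kappa_1\varepsilon_n}{1\vee\gamma}. \tag{3.1}$$

*Comments:*

- In the notation of Lerasle (2011a), $\gamma=1+\kappa(C)$. His leading constant has the same numerator and the larger denominator $(1\vee\gamma)+\kappa_1\varepsilon_n$. Both inequalities are trivial when the numerator is negative, so Theorem 3.1 contains his Theorem 3.1.
- His theorem also assumes (H4) and a condition S($\tau$,W), which requires $\sum_l\tau_l^{1/3}$ to be small enough. Neither is used here.
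- For $C=\tilde C_W$, we have $K_n=1-\kappa_1\varepsilon_n\to1$.

## 4. Results for $\beta$-mixing sequences

### 4.1. Resampling penalties

Let $\pi_n=n^{-2}\vee\big((\ln n)^{4+2\theta}n^{-\theta/2}\big)$.

**Theorem 4.1.** *Suppose that the sequence is $\beta$-mixing* [AR($\theta$)] *with $\theta>1$, and that* (H1)–(H4) *and* S′($\beta$) *hold. Let $C$, $\gamma$ and $\tilde s_A$ be as in Theorem 3.1. There are constants $\kappa_1,\kappa_2$ such that, with $K_n$ given by* (3.1),

$$\mathbb P\Big(K_n\|s-\tilde s_A\|^2\le\inf_{m\in\mathcal M_n}\|s-\hat s_{A,m}\|^2\Big)\ge1-\kappa_2\pi_n.$$

*Comments:*

- This contains Theorem 4.1 of Lerasle (2011a), which is stated for $\theta>2$ under S($\beta$).

### 4.2. Slope heuristic

We call the assumptions on the sequence and the models in Theorem 3.1 the *$\tau$ case*, and those in Theorem 4.1 the *$\beta$ case*. The slope heuristic of Birgé and Massart (2007) is obtained in both cases at once.

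**Theorem 4.2.** *In either case, there are constants $\kappa_1,\kappa_2$ and, for $n$ large enough, a random variable $\Delta\ge0$ with*

$$\mathbb E\Delta\le\kappa_2/n\quad(\tau\text{ case}),\qquad \mathbb P(\Delta>0)\le\kappa_2\pi_n\quad(\beta\text{ case}), \tag{4.1}$$

*such that the estimator* (2.2) *has the following properties.*

(i) *Assume* (H5) *and* (H6), *and fix $0<\delta<1$. If $0\le\operatorname{pen}(m)\le(2-\delta)D_{A,m}/n$ for all $m$, then for $n$ large enough*

$$D_{A,\hat m}\ge\frac{4\delta}9D_n^*-3n\Delta,\qquad \|s-\tilde s_A\|^2\ge\frac\delta5\frac{D_n^*}{R_n}\Big(\inf_m\|s-\hat s_{A,m}\|^2-\frac{21}\delta\Delta\Big).$$

(ii) *Let $0<\gamma_-\le1\le\gamma_+$ and $\eta\ge0$, and let $\Delta'\ge0$ be a random variable. Assume that, for all $m$,*

$$(1+\gamma_-)\frac{2D_{A,m}}n-\eta\frac{R_{A,m}}n-\Delta'\le\operatorname{pen}(m)\le(1+\gamma_+)\frac{2D_{A,m}}n+\eta\frac{R_{A,m}}n+\Delta'.$$

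*Then, with $K_n'=(\gamma_--\kappa_1(\varepsilon_n+\eta))/\gamma_+$,*

$$K_n'\|s-\tilde s_A\|^2\le\inf_m\|s-\hat s_{A,m}\|^2+10(\Delta+\Delta'),\qquad K_n'R_{A,\hat m}\le R_n+8n(\Delta+\Delta').$$

*Comments:*

- Take expectations in the $\tau$ case, and restrict to $\{\Delta=\Delta'=0\}$ in the $\beta$ case. For large $n$, this gives the conclusions of Theorems 3.2, 3.3, 4.2 and 4.3 of Lerasle (2011a).

### 4.3. Discussion and perspectives

The proof shows the origin of the exponents. For independent blocks, the relative deviations are of order $\sqrt{\rho\ln n}$, where $\rho$ has the order of $\sqrt n/p+R_n^{-1/4}$. Conditions (2.1) and (H3) make both terms $O((\ln n)^{-2})$. Dependence between the blocks costs $p\beta_q$ in probability, or $O(n^2\tau_q)$ in expectation. The latter is $O(1/n)$ when $\theta>5$.

Conditions (H4) and S′($\beta$) serve only to bound $b_m^2$ by a multiple of $R_{A,m}$. They can be dropped whenever that bound is known by other means. As in Lerasle (2011a), the estimator uses half of the sample.

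## 5. Proofs

### 5.1. Notation

We write $u\lesssim v$ when $u\le\kappa v$ for a constant $\kappa$. Set

$$a_m=\|s-s_m\|^2,\qquad v_m=\frac{2D_{A,m}}n,\qquad r_m=a_m+v_m=\frac{R_{A,m}}n,$$

and fix a deterministic index $o$ that minimizes $r_m$.

Let $k_m(x)=\sum_\lambda\psi_\lambda(x)\psi_\lambda\in S_m$. Then $\|k_m(x)\|\le b_m$, $t(x)=\langle t,k_m(x)\rangle$ for $t\in S_m$, and $\mathbb Ek_m(X_0)=s_m$. The first two relations hold almost everywhere. Since the data have a density, we may choose versions for which they hold everywhere. The vectors

$$\xi_{m,i}=\frac1p\big(L_qk_m(A_i)-s_m\big),\qquad 0\le i<p,$$

are centered and satisfy $\|\xi_{m,i}\|\le2b_m/p$, $\mathbb E\|\xi_{m,i}\|^2=v_m/p$ and $\sum_i\xi_{m,i}=\hat s_{A,m}-s_m$.

The proof involves three statistics:

$$V_m=\Big\|\sum_i\xi_{m,i}\Big\|^2,\qquad Q_m=\sum_i\|\xi_{m,i}\|^2,\qquad T_m=\nu_A(s_m-s_o).$$

The loss is $\ell_m=\|s-\hat s_{A,m}\|^2=a_m+V_m$. The quantity minimized in (2.2) is

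$$-\|\hat s_{A,m}\|^2+\operatorname{pen}(m)=-\|s_m\|^2-2\nu_A(s_m)-V_m+\operatorname{pen}(m).$$

Adding $\|s\|^2+2\nu_A(s_o)$, we see that $\hat m$ minimizes

$$\operatorname{Crit}(m)=a_m-V_m-2T_m+\operatorname{pen}(m). \tag{5.1}$$

**Fact 1.** *Let $\hat v_m=(pQ_m-V_m)/(p-1)$. Then $\hat v_m\ge0$ and $\operatorname{pen}_W(m,C)=(1+\gamma)\hat v_m$.*

*Proof.* Put $W_i'=W_i-\overline W$. These variables are exchangeable and sum to zero. Hence $\mathbb EW_i'=\mathbb E(\overline WW_i')=0$, $\mathbb EW_i'^2=1/\tilde C_W$, and $\mathbb E(W_i'W_j')=-1/((p-1)\tilde C_W)$ for $i\ne j$.

Let $u=\sum_iW_i'\xi_{m,i}$. Then $(P_A^W-\overline WP_A)t=\langle u,t\rangle$ for $t\in S_m$, and $\hat s^W_{A,m}=u+\overline W\hat s_{A,m}$. Since $\mathbb E_W(\overline Wu)=0$,

$$\operatorname{pen}_W(m,C)=2C\,\mathbb E_W\|u\|^2=\frac{2C}{\tilde C_W}\Big(Q_m-\frac{V_m-Q_m}{p-1}\Big)=(1+\gamma)\hat v_m.$$

The middle expression shows that $\hat v_m\ge0$. ∎

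### 5.2. Proof of Theorems 3.1 and 4.1

All the probability is contained in the following lemma, which is proved in Section 5.3.

**Lemma 5.1.** *In both cases, there are constants $\kappa,\kappa_2$ with the following property. If $\varepsilon=\kappa\varepsilon_n\le1$, then*

$$\Delta=\max_{m\in\mathcal M_n}\Big(|V_m-v_m|\vee|Q_m-v_m|\vee|T_m|-\varepsilon r_m\Big)_+$$

*satisfies* (4.1).

The rest of the argument is deterministic.

**Fact 2.** *Let $0<\gamma_-\le1\le\gamma_+$, $x\ge\varepsilon$ and $Z\ge\Delta$. Suppose that, for all $m$,*

$$(1+\gamma_-)v_m-(xr_m+Z)\le\operatorname{pen}(m)\le(1+\gamma_+)v_m+\gamma_+(xr_m+Z).$$

*Then $K=(\gamma_--10x)/\gamma_+$ satisfies $Kr_{\hat m}\le r_o+8Z$ and $K\ell_{\hat m}\le\inf_m\ell_m+10Z$.*

*Proof.* We may assume $K>0$. Both $|V_m-v_m|$ and $|T_m|$ are at most $xr_m+Z$, so (5.1) gives

$$(\gamma_--4x)r_{\hat m}-4Z\le\operatorname{Crit}(\hat m)\le\operatorname{Crit}(o)\le\gamma_+\big((1+4x)r_o+4Z\big).$$

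Dividing by $\gamma_+(1+4x)$ yields $K'r_{\hat m}\le r_o+8Z$, where $K'=(\gamma_--8x)/\gamma_+\ge K$.

Next, $|\ell_m-r_m|\le xr_m+Z$ for all $m$. Thus $\ell_{\hat m}\le(1+x)r_{\hat m}+Z$ and $(1-x)r_o\le\inf_m\ell_m+Z$. Since $K\le K'(1-2x)\le K'(1-x)/(1+x)$ and $K'\le1$,

$$K\ell_{\hat m}\le(1-x)K'r_{\hat m}+Z\le(1-x)r_o+9Z\le\inf_m\ell_m+10Z.\qquad∎$$

To prove the theorems, take $\kappa_1=60\kappa$. If $\varepsilon>1$, then $K_n<0$ and there is nothing to prove. Otherwise, note that

$$|\hat v_m-v_m|\le\frac{p|Q_m-v_m|+|V_m-v_m|}{p-1}\le3(\varepsilon r_m+\Delta).$$

Let $\gamma_-=1\wedge\gamma$ and $\gamma_+=1\vee\gamma$. By Fact 1, the penalty lies between $(1+\gamma_-)\hat v_m$ and $(1+\gamma_+)\hat v_m$. As $1+\gamma_-\le2$ and $1+\gamma_+\le2\gamma_+$, Fact 2 applies with $x=6\varepsilon$ and $Z=6\Delta$. It gives

$$K_n\|s-\tilde s_A\|^2\le\inf_m\|s-\hat s_{A,m}\|^2+60\Delta.$$

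By Lemma 5.1, Theorem 3.1 follows on taking expectations, and Theorem 4.1 on restricting to $\{\Delta=0\}$. ∎

### 5.3. Proof of Lemma 5.1

We begin with the concentration inequality.

**Fact 3.** *Let $\rho,\varepsilon\in(0,1]$.*

(i) *If $\zeta_1,\dots,\zeta_p$ are real martingale differences with $|\zeta_k|\le15\rho$ and $\mathbb E(\zeta_k^2\mid\mathcal F_{k-1})\le15\rho/p$, then*

$$\mathbb P\Big(\Big|\sum_k\zeta_k\Big|>\varepsilon\Big)\le2e^{-\varepsilon^2/(60\rho)}.$$

(ii) *Let $\xi_1,\dots,\xi_p$ be i.i.d. centered vectors in a separable Hilbert space. Suppose that*

$$\|\xi_k\|\le\rho,\qquad \mathbb E\langle u,\xi_k\rangle^2\le\frac\rho p\|u\|^2\ \text{ for all }u,\qquad v:=p\,\mathbb E\|\xi_k\|^2\le1.$$

*Then the same tail bound holds for $\sum_k\|\xi_k\|^2-v$ and for $\|\sum_k\xi_k\|^2-v$.*

*Proof.* (i) Let $\lambda=\varepsilon/(30\rho)$, so that $|\lambda\zeta_k|\le1$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ gives $\mathbb E(e^{\pm\lambda\zeta_k}\mid\mathcal F_{k-1})\le e^{15\rho\lambda^2/p}$. By Markov's inequality, each tail is at most $e^{-\lambda\varepsilon+15\rho\lambda^2}=e^{-\varepsilon^2/(60\rho)}$.

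(ii) The centered variables $e_k=\|\xi_k\|^2-v/p$ satisfy $|e_k|\le\rho^2\le\rho$ and $\mathbb Ee_k^2\le\rho^2v/p\le\rho/p$. Part (i) gives the first claim.

For the second, let $\Sigma_k=\xi_1+\dots+\xi_k$ and $M_k=\|\Sigma_k\|^2-kv/p$. This is a martingale with $M_0=0$ and

$$M_k-M_{k-1}=2\langle\Sigma_{k-1},\xi_k\rangle+e_k.$$

Let $\sigma$ be the first $k$ with $|M_k|>\varepsilon$, or $\infty$ if there is none. Put $\zeta_k=(M_k-M_{k-1})\mathbf 1_{\sigma\ge k}$. The event $\{\sigma\ge k\}$ depends only on $\xi_1,\dots,\xi_{k-1}$, and on it $\|\Sigma_{k-1}\|^2\le v+\varepsilon\le2$. Therefore

$$|\zeta_k|\le(2\sqrt2+1)\rho,\qquad \mathbb E(\zeta_k^2\mid\mathcal F_{k-1})\le(2\sqrt2+1)^2\frac\rho p\le\frac{15\rho}p.$$

If $|M_p|>\varepsilon$, then $\sigma\le p$ and $|\sum_k\zeta_k|=|M_\sigma|>\varepsilon$. Part (i) concludes the proof. ∎

Mixing enters through one identity. Let $U$ be a $\mathcal G$-measurable vector, let $Y^*$ be a copy of $Y$ independent of $U$, and let $F$ be bounded and measurable. Conditioning on $\mathcal G$ gives

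$$\mathbb EF(U,Y)-\mathbb EF(U,Y^*)=\mathbb E\big[(\mathbb P_{Y|\mathcal G}-\mathbb P_Y)(F(U,\cdot))\big].$$

Write $\operatorname{osc}F=\sup F-\inf F$. By the definitions of the coefficients,

$$|\mathbb EF(U,Y)-\mathbb EF(U,Y^*)|\le
\begin{cases}\beta(\mathcal G,Y)\operatorname{osc}F,\\ \tau(\mathcal G,Y)\sup_u\operatorname{Lip}(F(u,\cdot)).\end{cases} \tag{5.2}$$

**Fact 4.** *Let $A^*=(A_0^*,\dots,A_{p-1}^*)$ consist of i.i.d. copies of $A_0$, and let $A=(A_0,\dots,A_{p-1})$. For bounded measurable $F$, the difference $|\mathbb EF(A)-\mathbb EF(A^*)|$ is at most $p\beta_q\operatorname{osc}F$ in the $\beta$ case, and at most $pq\,\tau_q\operatorname{Lip}(F)$ in the $\tau$ case.*

*Proof.* Take $A^*$ independent of the data, and replace $A_i$ by $A_i^*$ for $i=p-1,\dots,0$ in turn. At step $i$, integrate out the $A_j^*$ with $j>i$. This increases neither the oscillation nor the Lipschitz constant. Then apply (5.2) with $U=(A_0,\dots,A_{i-1})$ and $Y=A_i$. The block $A_i$ has $q$ coordinates and starts $q+1$ steps after $A_{i-1}$ ends. So each step costs at most $\beta_q\operatorname{osc}F$, or $q\tau_q\operatorname{Lip}(F)$. ∎

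We now turn to a single block. Consider a kernel $G(x,y)=\sum_{j,k}w_{jk}f_j(x)f_k(y)$, where $w_{jk}=w_{kj}$ and $\sum_{j,k}|w_{jk}f_j(x)f_k(y)|$ is bounded. With $X^*$ an independent copy of $X_0$, put

$$c_l=\mathbb EG(X_0,X_l)-\mathbb EG(X_0,X^*),\qquad z_j=L_qf_j(A_0)-Pf_j.$$

Stationarity gives

$$q\,\mathbb E\sum_{j,k}w_{jk}z_jz_k=c_0+2\sum_{l=1}^{q-1}\Big(1-\frac lq\Big)c_l. \tag{5.3}$$

For $l\ge1$, (5.2) gives

$$|c_l|\le2\|G\|_\infty\beta_l,\qquad |c_l|\le\tau_l\sup_x\operatorname{Lip}(G(x,\cdot)). \tag{5.4}$$

**Fact 5.** *For all $m$ and all $t\in S_m+S_o$ with $\|t\|\le1$,*

$$b_m^2\lesssim R_{A,m},\qquad \|t\|_\infty^2\lesssim R_{A,m},\qquad q\operatorname{Var}(L_qt(A_0))\lesssim R_{A,m}^{3/4}.$$

*Proof.* Write $R=R_{A,m}$. We have $R\ge R_{A,o}$, $R\ge2D_{A,m}$ and, by (H3), $R\gtrsim1$.

In the $\beta$ case, take $G(x,y)=\sum_\lambda\psi_\lambda(x)\psi_\lambda(y)$. Then $\|G\|_\infty\le b_m^2$, and $c_0\ge c_Db_m^2-\|s\|^2$ by (H4). From (5.3), (5.4) and S′($\beta$),

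$$D_{A,m}\ge c_Db_m^2-\|s\|^2-4b_m^2\sum_{l\ge1}\beta_l\ge\frac{c_D}2b_m^2-\|s\|^2.$$

Thus $b_m^2\lesssim R$. In the $\tau$ case, Lemma A.1 gives $b_m^2\lesssim d_m\lesssim R$. Since $S_m+S_o$ is the larger of the two spaces, it also gives $\operatorname{Lip}(t)\lesssim(d_m\vee d_o)^{3/2}\lesssim R^{3/2}$.

In both cases, (H1) yields $\|t\|_\infty\le\kappa_a(b_m+b_o)\lesssim R^{1/2}$.

Now take $G(x,y)=t(x)t(y)$, so that $c_l=\operatorname{Cov}(t(X_0),t(X_l))$. For all $l\ge0$,

$$|c_l|\le Pt^2\le\|t\|_\infty\|t\|\,\|s\|\lesssim R^{1/2}.$$

Combining this with (5.4), we obtain for $l\ge1$

$$|c_l|\lesssim R^{1/2}\wedge R\beta_l\le R^{3/4}\beta_l^{1/2}\qquad\text{or}\qquad |c_l|\lesssim R^{1/2}\wedge R^2\tau_l\le R^{3/4}\tau_l^{1/6}.$$

The series $\sum\beta_l^{1/2}$ converges when $\theta>1$, and $\sum\tau_l^{1/6}$ converges when $\theta>5$. So (5.3) gives the last bound. ∎

*Independent blocks.* In this paragraph, all statistics are computed from $A^*$. For $t\in S_m+S_o$, let $\zeta_i(t)=(L_qt(A_i^*)-Pt)/p$. If $t\in S_m$, this equals $\langle t,\xi_{m,i}\rangle$.

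By (2.1) and (H3),

$$\frac{\sqrt{R_{A,m}}}p\le\frac{2\sqrt{r_m}}{(\ln n)^2},\qquad \frac{R_{A,m}^{3/4}}{pq}=\frac{2r_m}{R_{A,m}^{1/4}}\lesssim\frac{r_m}{(\ln n)^2}.$$

Hence Fact 5 provides a constant $\kappa_0$ such that, with $\rho=\kappa_0(\ln n)^{-2}$,

$$\|\xi_{m,i}\|\le\rho\sqrt{r_m},\qquad |\zeta_i(t)|\le\rho\sqrt{r_m}\,\|t\|,\qquad \mathbb E\zeta_i(t)^2\le\frac\rho p\,r_m\|t\|^2.$$

Choose $\kappa^2=60(\alpha_{\mathcal M}+2)\kappa_0$. Then $\varepsilon^2/(60\rho)=(\alpha_{\mathcal M}+2)\ln n$, and $\varepsilon\le1$ forces $\rho\le1$.

Fact 3(ii) applies to the vectors $\xi_{m,i}/\sqrt{r_m}$ of $S_m$, with $v=v_m/r_m$. Moreover, $\|s_m-s_o\|\le\sqrt{a_m}+\sqrt{a_o}\le2\sqrt{r_m}$. So Fact 3(i) applies to the variables $\zeta_i(s_m-s_o)/r_m$, whose sum is $T_m/r_m$. Each of $|V_m-v_m|$, $|Q_m-v_m|$ and $|T_m|$ therefore exceeds $\varepsilon r_m$ with probability at most $2n^{-\alpha_{\mathcal M}-2}$. By (H2),

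$$\mathbb P\big(\Delta(A^*)>0\big)\le6c_{\mathcal M}n^{-2}. \tag{5.5}$$

*Conclusion in the $\beta$ case.* Apply Fact 4 to $F=\mathbf 1_{\Delta>0}$. By (2.1), $q\ge\sqrt n/(2(\ln n)^2)$, so

$$\mathbb P(\Delta>0)\le6c_{\mathcal M}n^{-2}+p\beta_q\lesssim n^{-2}+(\ln n)^{4+2\theta}n^{-\theta/2}\lesssim\pi_n.$$

*Conclusion in the $\tau$ case.* We apply Fact 4 to $F=\Delta$. Since $d_m\le2n$, Lemma A.1 gives $b_m\lesssim\sqrt n$ and $\operatorname{Lip}(k_m)\lesssim n^{3/2}$. In particular, $\sum_i\|\xi_{m,i}\|\le2b_m\lesssim\sqrt n$ and $\|s_m-s_o\|_\infty\lesssim\sqrt n$. Thus $\Delta\lesssim n$ for all values of the data, and (5.5) gives $\mathbb E\Delta(A^*)\lesssim1/n$.

Move one observation by an amount $y$. This changes $T_m$ and one of the vectors $\xi_{m,i}$ by $\lesssim n^{3/2}|y|/(pq)$. It therefore changes $V_m$ and $Q_m$ by $\lesssim n^2|y|/(pq)$. Absolute values, maxima and positive parts preserve this bound, so $\operatorname{Lip}(\Delta)\lesssim n^2/(pq)$. As $\theta>5$,

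$$\mathbb E\Delta\lesssim\frac1n+n^2\tau_q\lesssim\frac1n+(\ln n)^{2+2\theta}n^{(3-\theta)/2}\lesssim\frac1n.\qquad∎$$

### 5.4. Proof of Theorem 4.2

Take $\Delta$ from Lemma 5.1, with $n$ so large that $\varepsilon\le1/3$. Part (ii) is Fact 2 with $x=\varepsilon+\eta$, $Z=\Delta+\Delta'$ and $\kappa_1=10(\kappa\vee1)$.

For (i), use (5.1) and $0\le\operatorname{pen}(m)\le(1-\delta/2)v_m$ to get

$$-(1+3\varepsilon)v_{\hat m}-3\Delta\le\operatorname{Crit}(\hat m)\le\operatorname{Crit}(m^*)\le(1+3\varepsilon)a_{m^*}-\Big(\frac\delta2-3\varepsilon\Big)v_{m^*}+3\Delta.$$

By (H6), $a_{m^*}/v_{m^*}\to0$. Hence $v_{\hat m}\ge\frac{4\delta}9v_{m^*}-6\Delta$ for large $n$, which is the first inequality. It follows that

$$\ell_{\hat m}\ge\frac{v_{\hat m}}2-\Delta\ge\frac{4\delta}9\frac{D_n^*}n-4\Delta,\qquad\text{while}\qquad \inf_m\ell_m\le\ell_o\le\frac32\frac{R_n}n+\Delta.$$

Since $\frac49\ge\frac15\cdot\frac32$, we obtain

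$$\ell_{\hat m}\ge\frac\delta5\frac{D_n^*}{R_n}\Big(\inf_m\ell_m-\Delta\Big)-4\Delta.$$

By (H5), $D_n^*\ge R_n$ for large $n$, and the second inequality follows. ∎

## Appendix

We use one classical property of the scaling function [Meyer (1992), Chapter 2]:

$$\sum_{j\in\mathbb Z}\phi(x-j)=\int\phi=\pm1\qquad\text{for all }x. \tag{A.1}$$

Indeed, a multiresolution analysis has $|\hat\phi(0)|=1$, and orthonormality gives $\sum_k|\hat\phi(2\pi k)|^2=1$. The continuous periodic function in (A.1) thus has only one nonzero Fourier coefficient.

**Lemma A.1.** *For the collection* [W], *we have $b_m^2\lesssim d_m$ and $\|k_m(x)-k_m(y)\|\lesssim d_m^{3/2}|x-y|$. In the $\tau$ case, we also have $d_m\lesssim1+D_{A,m}$.*

*Proof.* Write $d=d_m$ and $\phi_j=\sqrt d\,\phi(d\cdot-j)$, and let $[-h,h]$ contain the support of $\phi$. At any point, at most $2h+1$ of the functions $\phi_j$ are nonzero. Each satisfies $\|\phi_j\|_\infty\lesssim d^{1/2}$ and $\operatorname{Lip}(\phi_j)\lesssim d^{3/2}$. This proves the first two bounds.

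For $0<\omega<1$, consider the kernel

$$G(x,y)=\sum_{j,k}\omega^{|j-k|}\phi_j(x)\phi_k(y).$$

The same remarks give $\sup_x\operatorname{Lip}(G(x,\cdot))\lesssim d^2$.

In every nonzero term of the sum, $|j-k|$ differs from $d|x-y|$ by at most $2h$. By (A.1), $\sum_{j,k}\phi_j(x)\phi_k(y)=d$. Consequently,

$$\big|\omega^{-d|x-y|}G(x,y)-d\big|\le(\omega^{-2h}-1)(2h+1)^2\|\phi\|_\infty^2\,d.$$

Fix $\omega$, depending only on $\phi$, so close to $1$ that the right side is at most $d/2$. Then

$$G(x,y)\ge0,\qquad G(x,x)\ge d/2.$$

Let $w=\sum_{j\in\mathbb Z}\omega^{|j|}$. Since $2|z_jz_k|\le z_j^2+z_k^2$, every square summable sequence $z$ satisfies

$$\sum_{j,k}\omega^{|j-k|}z_jz_k\le w\sum_jz_j^2. \tag{A.2}$$

Taking $z_j=P\phi_j$ shows that $\mathbb EG(X_0,X^*)\le w\|s\|^2$. Hence $c_0\ge d/2-w\|s\|^2$ and, because $G\ge0$, $c_l\ge-w\|s\|^2$. By (5.4), we also have $|c_l|\lesssim d^2\tau_l$. Thus, for $l\ge1$,

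$$-c_l\lesssim1\wedge d^2\tau_l\le d^{1/3}\tau_l^{1/6}.$$

Finally, take $z_j=L_q\phi_j(A_0)-P\phi_j$ in (A.2) and use (5.3). Since $\sum_l\tau_l^{1/6}<\infty$, there are constants $\kappa',\kappa''$ such that

$$wD_{A,m}\ge\frac d2-\kappa'd^{1/3}\ge\frac d4-\kappa''.\qquad∎$$
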